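\documentclass[a4paper,12pt]{amsproc}

\usepackage{mathtools,amssymb,enumerate}
\usepackage[colorlinks]{hyperref}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\hull}{hull}
\newcommand{\cX}{\mathcal X}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\F}{\mathbf F}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[Surjective word maps with constants]{Surjective word maps with constants for the automorphism group of the Rado graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

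\begin{document}

\begin{abstract}
We study equations with constants in the automorphism group of the Rado graph. Our main result implies that a word map with arbitrary constants is surjective whenever its variable letters form a cyclically reduced word that is not a proper power. The solutions can be chosen to satisfy no further relations with the constants. We also show that non-singularity alone does not imply surjectivity, whatever the content of the word. This answers a question of Bodirsky, Schneider, and Thom.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This article is about equations with constants that are to be solved inside a given group $G$, and not merely in some larger group. Our terminology is that of Bodirsky, Schneider, and Thom \cite{BST}. Let $\F_r$ be the free group on $x_1,\dots,x_r$. A \emph{word with constants} of \emph{length} $l$ is an expression
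$$
w=c_0x_{\iota(1)}^{\varepsilon(1)}c_1\cdots c_{l-1}x_{\iota(l)}^{\varepsilon(l)}c_l\in G\ast\F_r
$$
with $c_j\in G$ and $\varepsilon(j)\in\{\pm1\}$. Substituting elements of $G$ for the variables gives the \emph{word map} $w\colon G^r\to G$. Deleting the constants gives the \emph{content} $\epsilon(w)\in\F_r$, and $w$ is \emph{non-singular} if $\epsilon(w)\ne1$. A constant standing between a letter $x_i^{\pm1}$ and its inverse is \emph{critical}, and $w$ is \emph{strong} if it has no such constant. We call $w$ \emph{cyclically strong} if $l\geq1$ and the string $x_{\iota(1)}^{\varepsilon(1)}\cdots x_{\iota(l)}^{\varepsilon(l)}$ is cyclically reduced. This puts no restriction on the values of the constants.

\vspace{0.2cm}

By the theorem of Gerstenhaber--Rothaus \cite{GR}, non-singular word maps in one variable are surjective on ${\rm U}(n)$. For automorphism groups of countable structures, the classical surjectivity results concern words without constants. Every such word which is not a proper power is surjective on $\Sym(\omega)$, by work of Mycielski, Lyndon, and Dougherty \cite{Myc,Lyn,DM}, and every non-trivial one is surjective on $\Aut(\mathbb Q,<)$, by Adeleke--Holland \cite{AH}. Droste--Truss \cite{DT} conjectured that the statement for $\Sym(\omega)$ also holds for the Rado graph, and proved special cases.

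In the presence of constants, the known results mostly say that a word map is non-trivial. This was shown in \cite{BST} for strong words and all infinite closed oligomorphic groups. Marimon--Pinsker \cite{MP} proved it for all non-singular words and all groups acting with no algebraicity. Solvability in an overgroup is a different problem, for which we refer to \cite{NT} and to the recent proof of Howie's conjecture in \cite{OAI}.

\vspace{0.2cm}

Our starting point is the following question from the introduction of \cite{BST}.

\begin{question}\label{q}
Let $G$ be a simple oligomorphic automorphism group of a countably infinite structure. Is every non-singular word map with constants $G^r\to G$ surjective?
\end{question}

We study it for the Rado graph $R$, whose automorphism group is simple by a theorem of Truss \cite{Tr}. Our main result, Theorem~\ref{thm:main}, has the following consequence:
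\begin{quote}
\emph{If $w\in\Aut(R)\ast\F_r$ is cyclically strong and $\epsilon(w)$ is not a proper power, then $w\colon\Aut(R)^r\to\Aut(R)$ is surjective.}
\end{quote}
For example, $xaybx^{-1}cy^{-1}=d$ and $xaxbycydy=e$ can be solved in $\Aut(R)$ for all values of the constants. The theorem says more. For a countable subgroup $A\le\Aut(R)$ and such a word $w\in A\ast\F_r$ of length at least two, the given action of $A$ extends to a faithful action of
$$H=(A\ast\F_r)/\langle\!\langle w\rangle\!\rangle$$
on $R$. The special case without constants is the statement conjectured in \cite{DT}.

In Section~\ref{sec:ex} we show that neither hypothesis can simply be dropped. For every $1\neq u\in\F_r$ there is a word with content $u$ that is not surjective on $\Aut(R)$. So Question~\ref{q} has a negative answer, even after proper powers are excluded. The same holds for $\Sym(\omega)$ and $\Aut(\mathbb Q,<)$.

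\vspace{0.2cm}

The constants cause two difficulties. First, $A$ is an arbitrary countable group, and $H$ need not be hyperbolic relative to $A$. In Section~\ref{sec:trees} we construct a family of trees with vertex set $H/A$ whose projections to the vertices agree up to a uniformly bounded error. We use the Magnus hierarchy in its topological form (see \cite{How,Lin}), and the construction contains a relative version of the Cohen--Lyndon theorem \cite{CL}. Second, in a back-and-forth argument we cannot prescribe whether a new vertex $m$ is adjacent to $m.a$, for $a\in A$. Section~\ref{sec:rado} uses the trees to make these choices in a non-circular order.

Arguing with large projections is an idea from \cite{BBF,DGO}, and it underlies the construction of highly transitive actions by Hull--Osin \cite{HO}. Actions of groups acting on trees on the Rado graph were constructed by Fima--Moon--Stalder \cite{FMS}. Of the general theory we need only standard facts on trees and graphs of spaces \cite{Ser,SW}.

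\section{Trees associated with a strong equation}\label{sec:trees}

This section is independent of the Rado graph. Only Lemma~\ref{lem:trees} will be used later.

\subsection{Preliminaries}

\begin{definition}
A \emph{one-relator complex} is a finite graph, possibly disconnected, with one $2$-cell attached along a closed edge path which is cyclically reduced and not a proper power. The edges on this path are called \emph{traversed}.

A \emph{branched cover} of a $2$-complex $X$ is a connected $2$-complex $\cX$ with a combinatorial map to $X$ such that, for each edge of $\cX$, the sides of $2$-cells along this edge map bijectively to the sides of $2$-cells along its image.
\end{definition}

A \emph{direction} at a vertex $v$ is an end of an edge at $v$. Two directions are \emph{$k$-close} if they are joined by a sequence of at most $k$ corners of $2$-cells at $v$. If $\tau$ is a tree containing the distinct vertices $v$ and $p$, then $d^\tau_v(p)$ denotes the direction in which the $\tau$-geodesic from $v$ to $p$ starts.

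\begin{definition}
A \emph{spine} of a $2$-complex is a subgraph $T$ containing all vertices, for which there is a bijection $\mu$ from the $2$-cells to the edges outside $T$ with the following properties. Each $2$-cell $\Delta$ runs over $\mu(\Delta)$ exactly once, and there is no infinite sequence $\Delta_0,\Delta_1,\dots$ with $\Delta_{n+1}\neq\Delta_n$ and $\mu(\Delta_{n+1})\subseteq\partial\Delta_n$ for all $n$.
\end{definition}

\begin{lemma}\label{lem:spine}
The inclusion of a spine is a homotopy equivalence, and the preimage of a spine in a branched cover is a spine. In particular, a spine of a simply connected complex is a spanning tree.
\end{lemma}

\begin{proof}
By K\"onig's lemma, the sequences as above that start at a given $2$-cell have a finite maximal length, its height. Let $T_n$ be the union of $T$ and the closed $2$-cells of height at most $n$. Each $\Delta$ of height $n$ has the free face $\mu(\Delta)$ in $T_n$, so $T_n$ collapses onto $T_{n-1}$. This proves the first claim. In a branched cover, match each $2$-cell over $\Delta$ with its unique edge over $\mu(\Delta)$. This is a bijection, and an infinite sequence in the cover would project to one in the base.
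\end{proof}

\subsection{Standard trees}

\begin{proposition}\label{prop:standard}
Let $X$ be a one-relator complex. There are a constant $\kappa$ and, in the universal cover $\widetilde X$ of each component of $X$, a family of spines, called \emph{standard trees}, which is invariant under deck transformations and has the following properties.
\begin{enumerate}[$(i)$]
\item For every traversed edge $e$ of $X$, some standard tree contains all edges that do not lie over $e$.
\item Let $\cX$ be a simply connected branched cover of $\widetilde X$, and let $\tau,\tau'\subseteq\cX$ be preimages of standard trees. Then $d^\tau_v(p)$ and $d^{\tau'}_v(p)$ are $\kappa$-close for all vertices $v\neq p$ of $\cX$.
\end{enumerate}
\end{proposition}

\begin{proof}
For a component without the $2$-cell, the only standard tree is $\widetilde X$ itself. Let $u$ be the attaching path. We use induction on the length of $u$ minus the number of distinct vertices on $u$.

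If this number is zero, then $u$ is an embedded circle. A standard tree is obtained from the $1$-skeleton by deleting all lifts of one traversed edge, so (i) holds. Every edge of $\cX$ lies on at most one $2$-cell. Replacing each $2$-cell, together with its edges, by a star on its corners gives a deformation retract of $\cX$, hence a tree. So two embedded edge paths from $v$ to $p$ start along the same edge or along the same $2$-cell, and (ii) holds with $\kappa=1$.

\vspace{0.2cm}

\emph{Step 1: The splitting.} Suppose that $u$ is not embedded. As $u$ is cyclically reduced and not a proper power, its image is a graph of rank at least two. Hence there is an infinite cyclic cover $X'\to X$ which is non-trivial over this graph. Let $\sigma$ generate the deck group, so that the lifts of each cell are indexed by $\mathbb Z$. Fix a $2$-cell $\Delta_0$ of $X'$. Choose a finite subcomplex $X_0\subseteq X'$, with $\Delta_0$ as its only $2$-cell, such that
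\begin{itemize}
\item the lifts in $X_0$ of each vertex and each edge of $X$ form a non-empty interval, and
\item for each traversed edge of $X$, the first and the last of these lifts are traversed by $\Delta_0$.
\end{itemize}
The boundary of $\Delta_0$ visits more vertices than $u$ does, since otherwise the cover would have a section over the image of $u$. So the proposition holds for $X_0$, with a constant $\kappa_0$. Put $X_i=\sigma^iX_0$. For every traversed edge $e$ of $X$, the graph $X_i\cap X_{i+1}$ omits the first lift of $e$ in $X_i$ and the last lift of $e$ in $X_{i+1}$.

Lift $\widetilde X\to X$ to $X'$. Let $\cX$ be a simply connected branched cover of $\widetilde X$, possibly $\widetilde X$ itself, and let $\cX_i$ be the preimage of $X_i$. Call the components of the $\cX_i$ \emph{pieces} and the components of the $\cX_i\cap\cX_{i+1}$ \emph{joints}. A given cell lies in $\cX_i$ exactly for $i$ in a non-empty interval, whose size is bounded by a constant $\nu$. Therefore $\cX$ is homotopy equivalent to the graph of spaces with the pieces as vertex spaces and the joints as edge spaces.

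A piece is a branched cover of some $X_i$. By (i) for $X_i$ and Lemma~\ref{lem:spine}, a lift of an adjacent joint to the universal cover of the piece lies in a tree. So the joints are $\pi_1$-injective in the pieces. Since $\cX$ is simply connected, it follows that the underlying graph is a tree and that all pieces and joints are simply connected. The pieces containing a given cell form a path with at most $\nu$ vertices in this tree. Moreover,
\begin{equation}\label{eq:joint}
\parbox{0.8\textwidth}{each joint is contained in the preimage of a standard tree of either adjacent piece.}
\end{equation}

\vspace{0.2cm}

\emph{Step 2: The construction.} Choose a traversed edge $e$ of $X$ and a root in the tree of pieces of $\widetilde X$. Each piece $Z$ is the universal cover of a component of some $X_i$. Choose a standard tree $T_Z$ of $Z$ which omits only edges over $e$ and, unless $Z$ is the root, contains the joint between $Z$ and its parent. This is possible by (i), applied to the first or the last lift of $e$ in $X_i$. Let $T$ be obtained from the $1$-skeleton of $\widetilde X$ by deleting, for every $Z$, the edges of $Z$ outside $T_Z$. The graphs $T$ arising in this way are the standard trees of $\widetilde X$. Their family is invariant under deck transformations and satisfies (i).

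An edge can be deleted only in its \emph{top} piece, that is, in the piece nearest to the root which contains it. Every $2$-cell lies in exactly one piece. So the bijections $\mu$ of the pieces combine to a bijection for $T$. If $\mu(\Delta')\subseteq\partial\Delta$, then the piece of $\Delta'$ is the piece of $\Delta$ or one of its ancestors. Thus $T$ is a spine.

\vspace{0.2cm}

\emph{Step 3: Approximating the preimage.} Let $\tau\subseteq\cX$ be the preimage of $T$. Each piece $Z$ of $\cX$ is a simply connected branched cover of a piece of $\widetilde X$. Let $\tau_Z\subseteq Z$ be the preimage of the tree chosen there. Of two adjacent pieces of $\cX$, we call one the parent and the other the child according to their images. A piece may now have several parents. However, the path of pieces containing a given edge maps isomorphically to the corresponding path for $\widetilde X$, so each of its subpaths has a unique top piece.

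For a finite subtree $\cS$ of pieces, define a graph $\tau_\cS$ on the vertices of $\bigcup\cS$ as follows. An edge belongs to $\tau_\cS$ if it belongs to $\tau_Z$, where $Z$ is the top one among the pieces of $\cS$ containing it. Suppose that we enlarge $\cS$ by a piece $Z'$ adjacent to it along the joint $P$. Then $Z'\cap\bigcup\cS=P$, and there are two cases.
\begin{itemize}
\item If $Z'$ is the child, then $P$ is a subtree of $\tau_{Z'}$. We add to $\tau_\cS$ the edges of $\tau_{Z'}$ outside $P$.
\item If $Z'$ is the parent, then $P$ is a subtree of $\tau_\cS$. We replace it by $\tau_{Z'}$.
\end{itemize}
Hence each $\tau_\cS$ is a tree. Any finite subgraph of $\tau$ lies in $\tau_\cS$ once $\cS$ is large enough.

Let $v$ be a vertex of $\bigcup\cS$. If $v\notin P$, then in both cases the directions from $v$ to old vertices are unchanged, and the direction to a new vertex is the direction to some vertex of $P$. Now let $v\in P$, and let $p\ne v$ be an old vertex. The direction to $p$ changes only if $Z'$ is the parent and the old geodesic begins with a $P$-geodesic from $v$ to some $p'\neq v$. This initial part is replaced by the $\tau_{Z'}$-geodesic from $v$ to $p'$. By \eqref{eq:joint} and induction, the new direction is $\kappa_0$-close to the old one.

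\vspace{0.2cm}

\emph{Step 4: Proof of {\rm(ii)}.} Given $v\neq p$, choose a piece $Z$ containing $v$ which is as near as possible to the pieces containing $p$. If $p\in Z$, put $\bar p=p$. Otherwise, let $P_0$ be the first joint on the way from $Z$ to $p$, and choose a vertex $\bar p\in P_0$. These choices do not depend on $T$.

Start with $\cS=\{Z\}$. If $p\notin Z$, add the pieces on the way to $p$. None of the joints crossed contains $v$. So, by Step 3, the direction from $v$ to $p$ is now $d^{\tau_Z}_v(p')$ for some $p'\in P_0$. Since $P_0$ is connected and avoids $v$, it follows from \eqref{eq:joint} that this direction is $2\kappa_0$-close to $d^{\tau_Z}_v(\bar p)$.

Now add further pieces until $\tau_\cS$ contains the $\tau$-geodesic from $v$ to $p$. At most $\nu$ joints contain $v$. Hence $d^\tau_v(p)$ is $(\nu+2)\kappa_0$-close to $d^{\tau_Z}_v(\bar p)$. The same holds for $\tau'$, and $d^{\tau_Z}_v(\bar p)$ is $\kappa_0$-close to $d^{\tau'_Z}_v(\bar p)$ by induction. So $\kappa=(2\nu+5)\kappa_0$ will do.
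\end{proof}

\subsection{The group defined by the equation}

Let $A$ be a countable group. Let $w\in A\ast\F_r$ be cyclically strong of length at least two, and suppose that $\epsilon(w)$ is not a proper power. Then at least two variables occur in $w$. Put $H=(A\ast\F_r)/\langle\!\langle w\rangle\!\rangle$, and let $K$ be the normal closure of $A$ in $H$. After conjugating $w$ we may assume that $c_0=1$.

Fix a length function $|\cdot|$ on $A$ whose balls $A_n=\{a\in A\mid |a|\le n\}$ are finite, with $A_0=\{1\}$. For $g,g'$ in the same left coset of $A$, write $\dist(g,g')=|g^{-1}g'|$. A \emph{letter} is one of the elements $x_i^{\pm1}$.

\begin{lemma}\label{lem:trees}
The group $A$ embeds in $H$. There are a constant $\kappa$, a non-empty family $\cT$ of trees with vertex set $V=H/A$ which is invariant under the left action of $H$, and elements $f^\tau_v(p)$ of the coset $v$, for $\tau\in\cT$ and distinct $v,p\in V$, such that:
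\begin{enumerate}[$(i)$]
\item $f^\tau_v(p)$ depends only on $d^\tau_v(p)$, and $f^{h\tau}_{hv}(hp)=hf^\tau_v(p)$ for $h\in H$.
\item $K$ preserves each $\tau\in\cT$ and acts freely on its edges.
\item $\dist(f^\tau_v(p),f^{\tau'}_v(p))\le\kappa$ for all $\tau,\tau'\in\cT$.
\item If $p=hA$ and $p'=hxA$ for a letter $x$, then $p\neq p'$ and $\dist(f^\tau_p(p'),h)\le\kappa$. Moreover, $\dist(f^\tau_v(p),f^\tau_v(p'))\le2\kappa$ for all $v\notin\{p,p'\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $X$ be the presentation complex of $\langle x_1,\dots,x_r\mid\epsilon(w)\rangle=H/K$. Build a presentation complex of $H$ from a presentation complex $W$ of $A$ by adding $r$ loops and one $2$-cell. Its cover corresponding to $K$ arises from $\widetilde X$ by attaching a copy of $W$ at every vertex and inserting the constants at the corners of the $2$-cells. The collapses in Lemma~\ref{lem:spine} retract this cover onto a standard tree with the copies of $W$ attached. Hence $K$ is a free product of copies of $A$, and $A$ embeds.

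In the universal cover, collapse each component of the preimage of $W$ to a point. The result is a simply connected complex $\cX$ with vertex set $V$. For each $h\in H$, it has an edge from $hA$ to $hx_iA$ for every $i$, and a $2$-cell which reads $w$ from $h$. The group $H$ acts freely on the edges, and $\cX\to K\backslash\cX=\widetilde X$ is a branched cover. Let $\cT$ consist of the preimages of the standard trees. Then $\cT$ is $H$-invariant and (ii) holds.

Label the two ends of the edge from $hA$ to $hx_iA$ by $h$ and $hx_i$. Let $f^\tau_v(p)$ be the label of $d^\tau_v(p)$. This gives (i). The two directions at a corner have labels $g$ and $gc_j$ for some $g$ and $j$, so (iii) follows from Proposition~\ref{prop:standard}(ii). Since two variables occur in $w$, every edge of $\cX$ lies in some member of $\cT$, by Proposition~\ref{prop:standard}(i). For this tree (iv) holds with distance zero, and the general case follows from (iii).
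\end{proof}

We write $o=A\in V$ for the base vertex, and we call $\dist(f^\tau_v(p),f^\tau_v(p'))$ the \emph{angle} at $v$ between $p$ and $p'$. If it is positive, then $v$ lies between $p$ and $p'$ in $\tau$. By (ii), if $1\neq a\in A$ and $p\neq o$, then $o$ lies between $p$ and $ap$ in every $\tau\in\cT$.

\section{Equations over the Rado graph}\label{sec:rado}

Let $M$ be the vertex set of $R$. For distinct $m,m'\in M$, put $\chi(m,m')=1$ if they are adjacent and $\chi(m,m')=0$ otherwise. Automorphisms act on the right. Throughout this section $A\le\Aut(R)$ is countable, and $w$, $H$, $V$, $\cT$ are as in Lemma~\ref{lem:trees}. We start with an action of $H$ on a set containing $M$ and move the additional points into $M$, one $A$-orbit at a time.

\subsection{Preliminaries}

\begin{definition}
A \emph{condition} is a pair of maps $\alpha\colon B\to\{0,1\}$ and $\beta\colon\Phi\to\{0,1\}$, where $B\subseteq M$ and $\Phi\subseteq A\setminus\{1\}$ are finite. It is \emph{realized} by $m\in M\setminus B$ if
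$$\chi(m,b)=\alpha(b),\qquad m.a\neq m,\qquad \chi(m,m.a)=\beta(a)$$
for all $b\in B$ and $a\in\Phi$. It is \emph{robust} if $(\alpha',\beta)$ is realized for every finite extension $\alpha'$ of $\alpha$. It is \emph{admissible} if $(\alpha',\beta)$ is robust for some finite extension $\alpha'$ of $\alpha$.

A pair of maps $\alpha\colon M\to\{0,1\}$ and $\beta\colon A\setminus\{1\}\to\{0,1\}$ is \emph{generic} if all its finite restrictions are admissible.
\end{definition}

Restrictions of admissible conditions are admissible. A generic pair satisfies $\beta(a)=\beta(a^{-1})$. By the extension property of $R$, the empty condition is robust.

\begin{lemma}\label{lem:generic}
\begin{enumerate}[$(i)$]
\item Let $B'\subseteq M$ and $\Phi'\subseteq A\setminus\{1\}$ be finite. Every admissible condition is realized by some $m\notin B'$ with $m.a\neq m$ for all $a\in\Phi'$.
\item Let $(\alpha_0,\beta_0)$ be robust, and let $\alpha\colon M\to\{0,1\}$ extend $\alpha_0$. Then $\beta_0$ has an extension $\beta$ such that $(\alpha,\beta)$ is generic.
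\end{enumerate}
\end{lemma}

\begin{proof}
(i) We may assume that the condition $(\alpha,\beta)$ is robust. Non-trivial automorphisms of $R$ have infinite support (see \cite[Section~4.1]{BST}). So there are pairwise disjoint two-element sets $\{b_a,b_a.a\}$, for $a\in\Phi'$, outside the domain of $\alpha$. Extend $\alpha$ by $b_a\mapsto1$ and $b_a.a\mapsto0$, and then arbitrarily to $B'$. Any realization is as required.

(ii) Let $B$ and $\Phi$ be finite sets containing the domains of $\alpha_0$ and $\beta_0$. By compactness, it suffices to find an extension $\beta'$ of $\beta_0$ to $\Phi$ such that $(\alpha|_B,\beta')$ is admissible. Suppose that there is none. Treating the finitely many $\beta'$ in turn, we find a finite extension $\alpha'$ of $\alpha|_B$ such that no $(\alpha',\beta')$ is realized. But $(\alpha',\beta_0)$ is robust, so by (i) it has a realization that is moved by all elements of $\Phi$. This is a contradiction.
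\end{proof}

\subsection{Stages}

An \emph{extension} is a right $H$-set $Y$ which contains the $A$-set $M$, such that $Y=M.H$ and $A$ acts freely on $Y\setminus M$. The points of $Y\setminus M$ are called \emph{outer}. For $z\in Y$ put
$$
C(z)=\{hA\in V\mid z.h\in M\},\qquad D(z)=\bigcup_{\tau\in\cT}\hull_\tau C(z),
$$
where $\hull_\tau C$ is the vertex set of the smallest subtree of $\tau$ containing $C$. Note that $C(z)\ne\varnothing$, that $C(z.h)=h^{-1}C(z)$, and that $D(z.h)=h^{-1}D(z)$. Put
$$N=\{z\in Y\mid o\in D(z)\}.$$
This is an $A$-invariant set containing $M$, and $hA\in D(z)$ if and only if $z.h\in N$.

\begin{definition}\label{def:tame}
We say that $M$ is \emph{tame} in $Y$ if there are a finite set $B\subseteq M$ and $L\in\mathbb N$ such that, for all $z\in Y$, $v\in V$, $\tau,\tau'\in\cT$, and $p,p'\in D(z)\setminus\{v\}$:
\begin{enumerate}
\item[{\rm(T1)}] if $v\in C(z)$, then $z.f^\tau_v(p)\in B$;
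\item[{\rm(T2)}] if $v\notin C(z)$, then $\dist(f^\tau_v(p),f^{\tau'}_v(p'))\le L$.
\end{enumerate}
\end{definition}

\begin{remark}\label{rem:tame}
It suffices to check this for $p,p'\in C(z)\setminus\{v\}$ and $\tau=\tau'$. Indeed, if $v\neq p\in\hull_\tau C(z)$, then $d^\tau_v(p)=d^\tau_v(p_1)$ for some $p_1\in C(z)\setminus\{v\}$. So the general case follows from Lemma~\ref{lem:trees}(iii) after enlarging $B$ and $L$.
\end{remark}

A \emph{colouring} assigns values in $\{0,1\}$ to two-element subsets of $Y$. We always require it to agree with $\chi$ on $M$, and we denote it by $\chi$ as well. A pair is \emph{mixed} if exactly one of its points is in $M$, and \emph{internal} if both points lie in the same outer $A$-orbit. It is \emph{relevant} if it is mixed, internal, or contained in $M$. For an outer point $z$, put $\alpha_z(m)=\chi(z,m)$ and $\beta_z(a)=\chi(z,z.a)$. We call $z$ \emph{generic} if $(\alpha_z,\beta_z)$ is generic. For an $A$-invariant colouring, this depends only on the orbit $z.A$.

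\begin{definition}
A \emph{stage} is an extension in which $M$ is tame, together with an $H$-invariant colouring of all pairs for which every outer point is generic.
\end{definition}

The next lemma shows that there is no obstruction to such a colouring outside $N$.

\begin{lemma}\label{lem:complete}
Let $Y$ be an extension. Suppose that the relevant pairs contained in $N$ are coloured in such a way that pairs in the same $H$-orbit have the same colour, and that all points of $N\setminus M$ are generic. Then this colouring extends to an $H$-invariant colouring of all pairs for which every outer point is generic.
\end{lemma}

\begin{proof}
Define the \emph{rank} $\rho(z)$ to be the minimum, over $\tau\in\cT$, of the $\tau$-distance from $o$ to $\hull_\tau C(z)$. It is $A$-invariant and vanishes exactly on $N$. Let $\rho(z)>0$, let $1\neq a\in A$, and let $h\in H\setminus A$. We claim:
\begin{quote}
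if $\{z.h,z.ah\}$ is relevant, then it is mixed, and its outer point has rank greater than $\rho(z)$.
\end{quote}

Put $v=hA$. Suppose first that $z.ah\in M$, so that $av\in C(z)$. In every $\tau$, the subtree $\hull_\tau C(z)$ contains $av$ and avoids $o$, and $o$ lies between $v$ and $av$. So $v$ is farther from this subtree than $o$ is. As $\cT$ is $H$-invariant, this gives $\rho(z.h)>\rho(z)$. The case $z.h\in M$ is symmetric.

Suppose next that the pair is internal, say $z.ah=z.ha'$ with $1\ne a'\in A$. Then $\lambda=a\cdot ha'^{-1}h^{-1}\in K$ fixes $z$ and hence preserves $C(z)$. On each $\tau$, the two factors of $\lambda$ have the fixed point sets $\{o\}$ and $\{v\}$. So $\lambda$ is hyperbolic and its axis contains $o$. The axis lies in the invariant subtree $\hull_\tau C(z)$, contrary to $\rho(z)>0$. The claim follows.

Extend the given colouring $H$-invariantly, and treat the points of rank $k=1,2,\dots$ in turn. First colour arbitrarily all uncoloured $H$-orbits which contain a mixed pair whose outer point has rank $k$. This determines $\alpha_z$ for all $z$ of rank $k$. By the claim, the internal pairs of rank $k$ are still uncoloured, and two of them lie in the same $H$-orbit only if they lie in the same $A$-orbit. So for one $z$ in each $A$-orbit of rank $k$, we are free to choose $\beta_z$ such that $z$ is generic. Such a choice exists by Lemma~\ref{lem:generic}(ii). At the end, colour all remaining $H$-orbits arbitrarily.
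\end{proof}

\begin{corollary}\label{cor:start}
There exists a stage.
\end{corollary}

\begin{proof}
Let $Y=M\times_AH$ be the induced $H$-set. Every $C(z)$ is a single vertex, so $M$ is tame and $N=M$. An element of $A$ which fixes an outer point fixes a vertex other than $o$, so it is trivial. Two pairs in $M$ can only be mapped to each other by elements of $A$. Now apply Lemma~\ref{lem:complete}.
\end{proof}

\subsection{Moving an orbit into the graph}

\begin{lemma}\label{lem:glue}
Let $Y$ be a stage, let $m_0\in M$, and let $x$ be a letter such that $y=m_0.x$ is outer. Fix finitely many pairs of distinct points of $Y$. Then there are a stage $Y'$ and an $H$-map $Y\to Y'$ which is the identity on $M$, sends $y$ into $M$, and is injective on each of the given pairs.
\end{lemma}

The map is not required to preserve colours outside $M$.

\begin{proof}
Put $M^+=M\cup y.A$. Define $C^+$, $D^+$, $N^+$, and tameness of $M^+$ as before, with $M^+$ in place of $M$.

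\vspace{0.2cm}

\emph{Step 1: $M^+$ is tame.} We use Remark~\ref{rem:tame}. Let $B$ and $L$ witness that $M$ is tame, and fix $z$ and $\tau$. A vertex $p\in C^+(z)\setminus C(z)$ has the form $hA$ with $z.h=y$. Put $p^-=hx^{-1}A\in C(z)$. For $p\in C(z)$, put $p^-=p$. By Lemma~\ref{lem:trees}(iv), the angle between $p$ and $p^-$ at any other vertex is at most $2\kappa$. This gives (T2) for $M^+$.

For (T1), let $v$ and $p$ be distinct vertices of $C^+(z)$. If $v\in C(z)$ and $v\neq p^-$, then $z.f^\tau_v(p)\in B.A_{2\kappa}$. If $v=p^-$, then $z.f^\tau_v(p)\in m_0.A_\kappa$. Finally, let $v=gA$ with $z.g=y$. Then $f^\tau_v(p)$ is within $2\kappa$ of $f^\tau_v(p^-)$, which is within $L$ of $f^\tau_v(v^-)$, which is within $\kappa$ of $g$. So $z.f^\tau_v(p)\in y.A_{L+3\kappa}$.

\vspace{0.2cm}

\emph{Step 2: Choosing the image of $y$.} From now on, let $B\subseteq M^+$ and $L$ witness that $M^+$ is tame. Fix $\tau_0\in\cT$. For each of the given pairs $z\neq z'$, choose $s\in C^+(z)$ and $t\in C^+(z')$. If $s=t=hA$, add $z.h$ and $z'.h$ to $B$. Otherwise add $z.f^{\tau_0}_s(t)$ and $z'.f^{\tau_0}_t(s)$. Choose $n\geq L$ at least as large as all angles along these finitely many $\tau_0$-geodesics $[s,t]$, and put $B_1=B.A_n$.

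By (T2), each $A$-orbit in $N^+\setminus M^+$ contains a point $z$ with $|f^\tau_o(p)|\le L$ for all $\tau\in\cT$ and all $p\in D^+(z)\setminus\{o\}$. Choose one such point in each orbit and call it \emph{normalized}. Together with (T1), this gives, for all $z\in Y$ and distinct $v,p\in D^+(z)$:
\begin{equation}\label{eq:normal}
z.f^\tau_v(p)\in B\quad\text{or}\quad z.f^\tau_v(p)\in z_0.A_L\ \text{ for some normalized }z_0.
\end{equation}

For normalized $z$, consider the restriction of $(\alpha_z,\beta_z)$ to $B_1\cap M$ and $A_{2L}\setminus\{1\}$. This condition is admissible, so enlarging its first component gives a robust condition $(\alpha_z^*,\beta_z^*)$. Only finitely many restrictions occur. Hence we can arrange that the domains of all $\alpha_z^*$ lie in one finite set $B_2\subseteq M$.

For $m_1\in M$, let $\varphi\colon M^+\to M$ be the $A$-map which is the identity on $M$ and sends $y$ to $m_1$. Since $y$ is generic, Lemma~\ref{lem:generic}(i) allows us to choose $m_1$ such that
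\begin{equation}\label{eq:phi}
\varphi\text{ is injective on }B_1\cup B_2\text{ and preserves colours on }B_1.
\end{equation}
Extend $\varphi$ to $N^+$ by the identity on $N^+\setminus M^+$. Let $Y'$ be the quotient of $Y$ by the smallest $H$-invariant equivalence relation which identifies $y$ with $m_1$.

\vspace{0.2cm}

\emph{Step 3: Chains.} Say that $z,z'\in Y$ \emph{meet} at $t=hA$ if $z.h,z'.h\in N^+$ and $\varphi(z.h)=\varphi(z'.h)$. For fixed $t$ this relation is transitive. Two points have the same image in $Y'$ exactly when they are connected by a sequence of meetings.

Suppose that $z\neq z'$ meet at $t$. Then $t\in C^+(z)\cap C^+(z')$. Moreover, in every $\tau$, the angle at $t$ between any $p\in D^+(z)\setminus\{t\}$ and any $p'\in D^+(z')\setminus\{t\}$ exceeds $n$. For otherwise (T1) would put both $z.g$ and $z'.g$ in $B_1$, where $g=f^\tau_t(p)$, and \eqref{eq:phi} would give $z=z'$.

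Now let $z$ and $z'$ have the same image, and let $s\in D^+(z)$ and $t\in D^+(z')$. Choose
$$z=z_0,z_1,\dots,z_{k+1}=z'\qquad\text{and}\qquad s=t_0,t_1,\dots,t_k=t$$
such that $z_i$ and $z_{i+1}$ meet at $t_i$ for $0\le i\le k$, with $k\geq0$ minimal. We call this a \emph{chain} from $s$ to $t$. By minimality, $t_{i-1}\neq t_i$ for $1\le i\le k$, and $z_i\neq z_{i+1}$ for $0<i<k$. Hence, for $0<i<k$, the vertex $t_i$ lies in $C^+(z_i)\cap C^+(z_{i+1})$, and the angle at $t_i$ between $t_{i-1}$ and $t_{i+1}$ exceeds $n$. Consequently,
\begin{equation}\label{eq:concat}
\parbox{0.8\textwidth}{in every $\tau\in\cT$, the geodesic $[s,t]$ is the concatenation of the geodesics $[t_{i-1},t_i]$.}
\end{equation}
In particular, if $s=t$, then $k=0$, so $z$ and $z'$ meet at $s$.

\vspace{0.2cm}

\emph{Step 4: The structure of $Y'$.} Taking $s=t=o$, we see that two points of $N^+$ have the same image in $Y'$ if and only if they have the same image under $\varphi$. So $M\sqcup(N^+\setminus M^+)$ is an $A$-subset of $Y'$.

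Define $C'$, $D'$, $N'$ for $M\subseteq Y'$. For $\zeta\in Y'$, the set $C'(\zeta)$ is the union of the $C^+(z)$ with $z$ over $\zeta$. If $s\in C^+(z)$ and $t\in C^+(z')$, then a chain from $s$ to $t$ satisfies $t_{i-1},t_i\in C^+(z_i)$ for $1\le i\le k$. So \eqref{eq:concat} shows that $D'(\zeta)$ is the union of the $D^+(z)$ with $z$ over $\zeta$. Therefore
$$N'=M\sqcup(N^+\setminus M^+).$$
If $1\neq a\in A$ fixes a point $\zeta\notin M$, then $a$ preserves $C'(\zeta)$, and hence $o\in D'(\zeta)$. So $\zeta\in N^+\setminus M^+$, where $A$ acts freely. This contradiction shows that $Y'$ is an extension.

To see that $M$ is tame in $Y'$, we use Remark~\ref{rem:tame}. If $v\notin D'(\zeta)$, then all angles at $v$ between vertices of $C'(\zeta)$ vanish. Let $v\in D^+(z)$ with $z$ over $\zeta$, and let $p\in C'(\zeta)\setminus\{v\}$. A chain from $v$ to $p$ gives $f^\tau_v(p)=f^\tau_v(t_1)$, where $t_1\in D^+(z_1)$ and $z_1$ meets $z$ at $v$. If $v\in C'(\zeta)$, it follows that $\zeta.f^\tau_v(p)\in\varphi(B)$. If $v\notin C'(\zeta)$, then $z_1=z$ for every $p$, and (T2) is inherited from $z$.

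Suppose that one of the given pairs $z\neq z'$ is identified in $Y'$. Take a chain between the vertices $s,t$ chosen in Step 2. If $s=t$, then $z$ and $z'$ meet at $s$, which contradicts \eqref{eq:phi}. Otherwise $k=1$, by the choice of $n$. For $g=f^{\tau_0}_s(t)$, both $z.g$ and $z_1.g$ lie in $B$, so $z=z_1$ by \eqref{eq:phi}. Likewise $z_1=z'$, a contradiction.

\vspace{0.2cm}

\emph{Step 5: Colours.} For each normalized $z$, choose $\alpha'_z\colon M\to\{0,1\}$ extending $\alpha_z^*$ such that $\alpha'_z(\varphi(b))=\chi(z,b)$ for all $b\in B_1$. This is possible by \eqref{eq:phi}. By Lemma~\ref{lem:generic}(ii), we can extend $\beta_z^*$ to $\beta'_z$ such that $(\alpha'_z,\beta'_z)$ is generic. These data and the graph $R$ define an $A$-invariant colouring $\chi'$ of the relevant pairs in $N'$, for which all points of $N'\setminus M$ are generic. It has the following property.
\begin{quote}
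$(*)$ Let each of the points $q,q'\in N^+$ lie in $B$ or in $z_0.A_L$ for some normalized $z_0$. If their images form a relevant pair, then $\chi'(\varphi(q),\varphi(q'))=\chi(q,q')$.
\end{quote}
If $q,q'\in B$, this is \eqref{eq:phi}. Otherwise, after translating by an element of $A_L$, the pair is $\{z_0,b\}$ with $b\in B_1$ or $\{z_0,z_0.a\}$ with $|a|\le2L$. In these cases $(*)$ holds by construction.

By Lemma~\ref{lem:complete}, it remains to show that two relevant pairs $\{\zeta,\eta\}$ and $\{\zeta.h,\eta.h\}$ in $N'$, with $h\notin A$, have the same colour. The vertices $o$ and $hA$ lie in $D'(\zeta)\cap D'(\eta)$. Take chains from $o$ to $hA$ for $\zeta$ and for $\eta$. By \eqref{eq:concat}, the vertices of both chains lie on the $\tau_0$-geodesic $[o,hA]$. List them in order as $o=s_0,\dots,s_m=hA$. For $0<j<m$, the angle of this geodesic at $s_j$ exceeds $n\ge L$.

Fix $j\in\{1,\dots,m\}$. The segment $[s_{j-1},s_j]$ lies in a segment $[t_{i-1},t_i]$ of the chain for $\zeta$. Put $z=z_i$. If one of $s_{j-1},s_j$ is an interior vertex of $[t_{i-1},t_i]$, then it lies in $C^+(z)$, by (T2) and the size of the angle. So $s_{j-1},s_j\in D^+(z)$, and each of them that differs from $s_0$ and $s_m$ lies in $C^+(z)$. In the same way we obtain a point $z'$ over $\eta$ with these properties.

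It follows that for $0\le j\le m$ and $g\in s_j$, the pair $\{\zeta.g,\eta.g\}$ is a relevant pair in $N'$. Indeed, it lies in $M$ if $0<j<m$, and it is an $A$-translate of one of the given pairs otherwise. Its colour $\chi_j$ does not depend on $g$. Put $g=f^{\tau_0}_{s_{j-1}}(s_j)$ and $g'=f^{\tau_0}_{s_j}(s_{j-1})$. By \eqref{eq:normal}, $(*)$, and the $H$-invariance of $\chi$ on $Y$,
$$\chi_{j-1}=\chi(z.g,z'.g)=\chi(z.g',z'.g')=\chi_j.$$
Hence $\chi_0=\chi_m$, as required.
\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{thm:main}
Let $A$ be a countable group of automorphisms of the Rado graph $R$. Let $w\in A\ast\F_r$ be a cyclically strong word of length at least two whose content is not a proper power. Then the inclusion $A\to\Aut(R)$ extends to an injective homomorphism
$$(A\ast\F_r)/\langle\!\langle w\rangle\!\rangle\longrightarrow\Aut(R).$$
\end{theorem}

\begin{proof}
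Enumerate the pairs $(m,x)$, where $m\in M$ and $x$ is a letter, and enumerate the elements of $H\setminus A$. Starting with Corollary~\ref{cor:start}, we construct stages and $H$-maps $Y_0\to Y_1\to\cdots$ which are the identity on $M$.

Suppose that $Y_k$ is given, and let $h_k$ be the $k$-th element of $H\setminus A$. If $h_k$ fixes $m\in M$, then $m.f^\tau_o(h_kA)\in B$ by (T1). This happens for only finitely many $m$, so we can choose $b_k\in M$ with $b_k.h_k\neq b_k$ in $Y_k$. Let $(m,x)$ be the $k$-th pair. If $m.x\in M$, put $Y_{k+1}=Y_k$. Otherwise apply Lemma~\ref{lem:glue} to $y=m.x$ and to the pairs $\{b_i,b_i.h_i\}$ with $i\le k$.

The set $M$ embeds in the direct limit of the $Y_k$, and its image is invariant under $A$ and under all letters. So $H$ acts on $M$, extending the action of $A$. Let $m\neq m'$ be in $M$ and let $x$ be a letter. At some stage, both $m.x$ and $m'.x$ lie in $M$. The colouring of that stage is $H$-invariant, so $\chi(m.x,m'.x)=\chi(m,m')$. Thus $H$ acts by automorphisms of $R$. The action is faithful, because it is faithful on $A$ and each $h_k$ moves $b_k$.
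\end{proof}

\begin{corollary}\label{cor:surj}
Let $w\in\Aut(R)\ast\F_r$ be cyclically strong, and suppose that $\epsilon(w)$ is not a proper power. Then $w\colon\Aut(R)^r\to\Aut(R)$ is surjective.
\end{corollary}

\begin{proof}
This is clear if $w$ has length one. Otherwise, given $g\in\Aut(R)$, apply Theorem~\ref{thm:main} to $wg^{-1}$ and to the group generated by $g$ and the constants of $w$.
\end{proof}

\begin{remark}
Conjugate words without constants have the same image, and every non-trivial word is conjugate to a cyclically reduced one. So Corollary~\ref{cor:surj} applies to all non-trivial words without constants that are not proper powers.
\end{remark}

\section{Examples of non-surjective word maps}\label{sec:ex}

We now show that a single critical constant can destroy surjectivity. All examples come from the word $x^{-1}bx^2$, whose content is $x$.

\subsection{The Rado graph and the countably infinite set}

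We use a well-known model of $R$. Let $S$ be a set of positive integers whose characteristic sequence contains every finite binary string. Join $i,j\in\mathbb Z$ if $|i-j|\in S$. This graph has the extension property, so it is isomorphic to $R$. The involutions $a\colon i\mapsto-i$ and $b\colon i\mapsto1-i$ are automorphisms, and $ba$ is a single infinite cycle. Such a permutation is not a $k$-th power in $\Sym(\mathbb Z)$ for any $k\geq2$: a $k$-th root would be a single infinite cycle, whose $k$-th power has $k$ cycles.

\begin{theorem}\label{thm:no}
Let $G$ be $\Aut(R)$ or $\Sym(\omega)$. For every $1\neq u\in\F_r$, there is a word in $G\ast\F_r$ with content $u$ whose word map is not surjective.
\end{theorem}

\begin{proof}
Suppose that $x\in\Sym(\mathbb Z)$ satisfies $x^{-1}bx^2=a$. Then $t=x^{-1}bx=ax^{-1}$ is an involution, and $x=ta$. Hence $b=xtx^{-1}=tatat$, and so $ba=(ta)^3$. This is impossible. Therefore $a$ is not a value of $u^{-1}bu^2$, and this word has content $u$.
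\end{proof}

This answers Question~\ref{q}. Since $ba$ is not a value of any proper power, Corollary~\ref{cor:surj} also yields:

\begin{corollary}
Let $1\neq u\in\F_r$ be cyclically reduced. All strong words with content $u$ are surjective on $\Aut(R)$ if and only if $u$ is not a proper power.
\end{corollary}

\subsection{The rational order}

The theorem of Adeleke--Holland does not extend to all non-singular words with constants either.

\begin{theorem}
The conclusion of Theorem~\ref{thm:no} holds for $\Aut(\mathbb Q,<)$ and for ${\rm Homeo}^+(\mathbb R)$.
\end{theorem}

\begin{proof}
Put $t.a=t+1$. Put $t.b=t$ for $t\le0$ and $t.b=t/2$ for $t\geq0$. Again it suffices to show that $x^{-1}bx^2=a$ has no solution. A solution satisfies
$$t.x^2=(t.b^{-1}).x+1\qquad\text{for all }t.$$
Let $m=0.x$. The case $t\le0$ gives $s.x=s+1$ for all $s\le m$. In particular $m.x>m=0.x$, so $m>0$. Hence $m=0.x=1$ and $1.x=2$. Now $t=1$ gives $2.x=2.x+1$, a contradiction.
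\end{proof}

Our positive result is restricted to the Rado graph, and it does not cover strong words whose content is not cyclically reduced. Its proof uses that the constants move generic points and that the colours of different pairs are independent. The first property fails for $\Sym(\omega)$ and $\Aut(\mathbb Q,<)$, and the second fails for the homogeneous triangle-free graph. We expect the conclusion to survive nevertheless.

\begin{conjecture}
Corollary~\ref{cor:surj} holds for $\Sym(\omega)$, for $\Aut(\mathbb Q,<)$, and for the automorphism group of the homogeneous triangle-free graph.
\end{conjecture}

\end{document}
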